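\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\db}{\overline\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\git}{/\hspace{-3pt}/}
\newcommand{\gitan}{/\hspace{-3pt}/_{\hspace{-1pt}an}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
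\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The classifying space of polystable vector bundles]{A Short Construction of the Classifying Space of Polystable Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Buchdahl and Schumacher: the isomorphism classes of polystable holomorphic vector bundles on a compact K\"ahler manifold form a Hausdorff complex space, locally an analytic GIT-quotient of a Kuranishi space, in which the stable bundles form the complement of an analytic subset. The analysis specific to the problem is reduced to one Poincar\'e inequality. It shows that homomorphisms between small deformations of polystable bundles, and destabilizing subsheaves of such deformations, are parallel for the undeformed connections. No Hermite-Einstein connection is constructed on a deformed bundle, and no slice theorem for reductive groups is used.
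\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the construction of the space $\cM_{GIT}$ of polystable holomorphic vector bundles on a compact K\"ahler manifold, due to Buchdahl and Schumacher \cite[Theorems~8 and~9]{bs1}. This is a reduced Hausdorff complex space whose local models are analytic GIT-quotients. It contains the coarse moduli space of stable bundles as the complement of a closed analytic subset (Theorem~\ref{th:main}), and it is a classifying space (Theorem~\ref{th:class}).

Let $E$ be polystable, let $G=\Aut(E)$, and let $S\subset H^1(X,\End E)$ be the Kuranishi space. The main difficulty is to show that a point of $S$ with closed $G$-orbit defines a polystable bundle. For this \cite{bs1} relies on \cite{bs2}, where the implication occupies Sections~6--8 and is obtained by solving the Hermite-Einstein equation on nearby bundles. The construction in \cite{bs1} then uses the semi-proper mapping theorem for the local quotients, Luna's slice theorem for the gluing, and a gauge-theoretic argument for the Hausdorff property.

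Related constructions use moment maps. Dervan and Naumann \cite{dn} treat cscK manifolds, building on Sz\'ekelyhidi \cite{sz}. Fan \cite{fan} treats Higgs bundles on a curve by means of a perturbed Kuranishi map and the Yang-Mills-Higgs flow, and Cao \cite{cao} lets the curve vary, again using a flow. Delloque \cite{de} compares local stability conditions in the Kuranishi slice for more general curvature equations. For Gieseker semistable sheaves on a projective manifold, where the moduli space is already available, Toda \cite{to} describes it locally by representations of Ext-quivers.

Our proof rests on one observation. In the Kuranishi gauge, the term by which a small deformation perturbs $\db f$ is almost orthogonal to $\db f$, for every homomorphism $f$ of the underlying smooth bundles (Lemma~\ref{le:key}). We apply this to the orthogonal projection onto a subsheaf. The Chern-Weil formula then shows at once that a destabilizing subsheaf of a nearby bundle is a parallel subbundle of $E$ (Proposition~\ref{pr:par}). Filtrations of nearby bundles thus become one-parameter subgroups of $G$, and the comparison of the two notions of polystability reduces to linear algebra and semicontinuity (Theorem~\ref{th:dict}). The same lemma, applied to two different polystable bundles, gives the Hausdorff property. The gluing needs only the completeness of the Kuranishi family.

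Several intermediate statements are known, and we prove them again. Lemma~\ref{le:equi} and Theorem~\ref{th:dict} are essentially the main results of \cite{bs2}. That paper also shows that endomorphisms of nearby bundles are parallel and that destabilizing subsheaves are subbundles, and Lemma~\ref{le:key} should be seen as a variant of its estimates in the Kuranishi gauge. Parallelism of these subbundles is shown in \cite[Section~5.1]{bs3} for fibers that are polystable and lie over zeros of the moment map. Our point is that it holds for all fibers by a direct computation, so that it can be used to \emph{prove} polystability. Proposition~\ref{pr:quot} belongs to the theory of Snow and Heinzner \cite{sn,he}; compare \cite[Section~2]{bs1}. The passage from filtrations to one-parameter subgroups, and the use of semicontinuity to recognize closed orbits, are borrowed from the algebraic theory \cite{ki}, \cite[Section~4.3]{hl}.

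We quote only classical results: invariant theory for linear actions, Kuranishi theory, the Chern-Weil formula, Cartan's Theorem~B, semicontinuity of cohomology, and the existence of a Hermite-Einstein metric on the polystable bundle at the center of each local model. No result of \cite{bs1,bs2,bs3} is used. The Weil-Petersson form, a further topic of \cite{bs1}, is not considered. As in \cite{bs1}, all complex spaces are reduced.

\section{Analytic GIT-quotients}

Let $G$ be the complexification of a compact Lie group $K$. Let $G$ act linearly on a finite-dimensional hermitian vector space $V$, with $K$ acting unitarily, and let $p:V\to V\git G$ be the affine quotient. All spaces carry the classical topology. The following facts are standard.

\begin{theorem*}[\cite{kn,lu,ne,sn}]\strut
\begin{itemize}
\item[(a)] Each fiber of $p$ contains exactly one closed orbit, and this orbit lies in the closure of every orbit of the fiber. A vector of least norm in $\ol{G\cdot v}$ lies on the closed orbit.
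\item[(b)] The map $p$ is surjective and sends closed invariant sets to closed sets.
\item[(c)] For $W\subset V\git G$ open, the invariant holomorphic functions on $p^{-1}(W)$ are the pull-backs of the holomorphic functions on $W$.
\end{itemize}
\end{theorem*}

Let $U\subset V$ be an open ball about the origin. Following \cite{bs1}, a closed analytic subset $S\subset U$ is said to carry a \emph{restricted action} if $(G\cdot S)\cap U=S$. Put $\wt U=G\cdot U$ and $\wt S=G\cdot S$. Since $\wt S\cap gU=gS$ for all $g\in G$, the set $\wt S$ is closed and analytic in $\wt U$, and $S$ is open in $\wt S$.

\begin{proposition}\label{pr:quot}
Let $S\subset U$ carry a restricted action.
\begin{itemize}
\item[(i)] The set $W=p(U)$ is open, and $p^{-1}(W)=\wt U$. For $s\in S$ the closed orbit in $\ol{G\cdot s}$ meets $S$.
\item[(ii)] The set $Q=p(S)$ is a closed analytic subset of $W$.
\item[(iii)] A subset $Q'\subset Q$ is open if and only if $S'=S\cap p^{-1}(Q')$ is open in $S$. In this case a map $f$ from $Q'$ to a complex space is holomorphic if and only if $f\circ p$ is holomorphic on $S'$.
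\end{itemize}
\end{proposition}

The complex space $Q$ is the \emph{analytic GIT-quotient} $\wt S\gitan G$.

\begin{proof}
(i) For $v\in U$, a vector of least norm in $\ol{G\cdot v}$ lies in $U$. By (a) the closed orbit of the fiber through $v$ meets $U$, and hence so does every orbit of this fiber. Thus $p^{-1}(W)=\wt U$, and $W$ is open by (b). If $v\in S$, the vector of least norm lies in $S$, because $\wt S$ is closed in $\wt U$.

(ii) Let $W'\subset W$ be a Stein open set. Then $p^{-1}(W')$ is Stein, being isomorphic to a closed subspace of $V\times W'$. Consider an invariant holomorphic function on a closed invariant analytic subset of $p^{-1}(W')$. Extend it to $p^{-1}(W')$ by Theorem~B and average over $K$. The result is a $K$-invariant, hence $G$-invariant, holomorphic extension. By (c),
\begin{itemize}
\item[$(*)$] the given function is induced by a holomorphic function on $W'$.
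\end{itemize}
For $w\in W'\setminus Q$, apply $(*)$ to the function that equals $0$ on $\wt S\cap p^{-1}(W')$ and $1$ on $p^{-1}(w)$. It follows that $Q\cap W'$ is the common zero set of a family of holomorphic functions, so it is analytic.

(iii) Only the ``if'' parts need proof. If $S'$ is open, then $\wt S\cap p^{-1}(Q')=G\cdot S'$ is open in $\wt S$. So $(V\setminus\wt U)\cup(\wt S\setminus G\cdot S')$ is closed and invariant. Its image is closed by (b), and meets $Q$ in $Q\setminus Q'$. Hence $Q'$ is open.

Now let $f\circ p$ be holomorphic on $S'$. By what was just shown $f$ is continuous, so we may assume that it is a function. By invariance $f\circ p$ is holomorphic on $G\cdot S'$. Now apply $(*)$ to Stein open sets $W'$ with $W'\cap Q\subset Q'$.
\end{proof}

\section{Deformations of holomorphic vector bundles}

Let $(X,\omega)$ be a compact connected K\"ahler manifold, and let $dV$ be its volume form, scaled to total mass one. We normalize degrees by $\deg E=\int_X\tr(\ii\Lambda R)\,dV$, where $R$ is the curvature of any Chern connection on $E$. The slope $\mu(E)=\deg E/\rk E$ depends only on the underlying smooth bundle. We write $\langle\ ,\ \rangle$ and $\|\ \|$ for $L^2$-products and $L^2$-norms. A \emph{family} over a complex space $Z$ is a holomorphic vector bundle on $X\times Z$.

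\subsection{The Kuranishi family}
Let $E$ be a hermitian holomorphic vector bundle with Chern connection $d_0=\partial_0+\db_0$. If $a$ is an $\End E$-valued $(0,1)$-form such that $\db_0+a$ is integrable, the resulting holomorphic bundle is denoted by $E_a$.

Let $H$ be the harmonic projection and $\Gamma$ the Green operator on $\End E$-valued forms. Let $V\simeq H^1(X,\End E)$ be the space of harmonic $(0,1)$-forms. For $v\in V$ put
\begin{equation}\label{eq:series}
a_1(v)=v,\qquad a_m(v)=-\db_0^*\Gamma\sum_{j=1}^{m-1}a_j(v)\wedge a_{m-j}(v)\quad(m\ge2),
\end{equation}
and
$$
a(v)=\sum_{m\geq1}a_m(v),\qquad \Psi(v)=H\big(a(v)\wedge a(v)\big).
$$

\begin{theorem*}[{Kuranishi theory, \cite{fk,mi,bi}, \cite[Section~6.4]{dk}}]
On every sufficiently small ball $U\subset V$ about $0$, the series $a(v)$ converges in a H\"older norm $C^{1,\alpha}$ to a holomorphic map whose values are smooth forms. The operator $\db_0+a(s)$ is integrable exactly for $s\in S=\Psi^{-1}(0)\subset U$. The bundles $\cE_s=E_{a(s)}$ form a family $\cE$ over $S$, which is a semi-universal deformation of $E$.

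This family is complete at every $s\in S$: if $\cF$ is a family over $Z$ with $\cF_{z_0}\simeq\cE_s$, then near $z_0$ we have $\cF\simeq\psi^*\cE$ for a holomorphic map $\psi$ into $S$ with $\psi(z_0)=s$.
\end{theorem*}

Completeness at points $s\neq0$ is the openness of versality. We recall why it follows from the usual proof for $s=0$. Near $z_0$ the family $\cF$ is given by operators $\db_0+b(z)$, holomorphic in $z$, with $b(z_0)=a(s)$. On a fixed neighborhood of $0$, the implicit function theorem provides complex gauge transformations, holomorphic in $b$, which carry $b$ to a form $\wh b$ with $\db_0^*\wh b=0$ and leave forms of this kind unchanged. Integrability gives $\wh b=H\wh b-\db_0^*\Gamma(\wh b\wedge\wh b)$, whose only small solution is $\wh b=a(H\wh b)$. One takes $\psi(z)=H\wh b(z)$.

By \eqref{eq:series},
\begin{equation}\label{eq:gauge}
\db_0^*a(v)=0,\qquad Ha(v)=v .
\end{equation}

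\subsection{The action of the automorphism group}
From now on a polystable bundle $E$ is always equipped with a Hermite-Einstein metric, which exists by Donaldson and Uhlenbeck-Yau \cite{do,uy}. Thus the curvature $R_0$ of $d_0$ satisfies $\ii\Lambda R_0=\mu(E)\,\mathrm{id}$. We use two elementary facts.
\begin{itemize}
\item Holomorphic homomorphisms between Hermite-Einstein bundles of equal slope are parallel, by the Bochner formula \cite[Chapter~III]{ko}.
\item Left or right multiplication by a parallel homomorphism commutes with $\db_0$ and with $\db_0^*=-\ii[\Lambda,\partial_0]$. Hence it commutes with $H$ and $\Gamma$.
\end{itemize}
In particular the algebra $H^0(X,\End E)$ is closed under adjoints, so $G=\Aut(E)$ is the complexification of the compact group $K$ of unitary automorphisms. The group $G$ acts on forms, and on $V$, by $g\cdot b=gbg^{-1}$.

\begin{lemma}\label{le:equi}
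If $g\in G$ and both $v$ and $g\cdot v$ lie in $U$, then $a(g\cdot v)=g\cdot a(v)$ and $\Psi(g\cdot v)=g\cdot\Psi(v)$. In particular $S$ carries a restricted action.
\end{lemma}

\begin{proof}
Induction in \eqref{eq:series} gives $a_m(g\cdot v)=g\cdot a_m(v)$ for all $v\in V$. Now sum over $m$.
\end{proof}

\section{Application to deformations of polystable vector bundles}

\subsection{The basic estimate}
\begin{lemma}\label{le:key}
Let $E,E'$ be polystable bundles of equal slope. There is a number $\varepsilon=\varepsilon(E,E')>0$ with the following property. Let $a,a'$ be smooth $(0,1)$-forms with values in $\End E$ and $\End E'$ respectively, such that
\begin{equation}\label{eq:small}
\db_0^*a=0,\qquad\db_0^*a'=0,\qquad \sup|a|<\varepsilon,\qquad\sup|a'|<\varepsilon .
\end{equation}
Then every section $f$ of $\Hom(E,E')$ of Sobolev class $L^2_1$ satisfies
\begin{equation}\label{eq:key}
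\big|\langle\db_0f,\;a'f-fa\rangle\big|\le\tfrac14\|\db_0f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $f=f_0+f_1$, with $f_0$ holomorphic and $f_1$ orthogonal to the holomorphic sections. The Poincar\'e inequality gives $\|f_1\|\le C\|\db_0f\|$, where $C^{-2}$ is the least positive eigenvalue of $\db_0^*\db_0$ on $\Hom(E,E')$. Since $f_0$ is parallel, the form $a'f_0-f_0a$ is $\db_0^*$-closed, and therefore orthogonal to $\db_0f$. For the remaining term we have $\|a'f_1-f_1a\|\le2\varepsilon C\|\db_0f\|$. Take $\varepsilon=1/(8C)$.
\end{proof}

A coherent subsheaf is called saturated if the quotient is torsion-free. We recall the formula for its degree.

\begin{theorem*}[{Chern-Weil formula, \cite[Section~V.8]{ko}, \cite[Section~4]{uy}, \cite[Lemma~3.2]{si}}]
Let $A$ be a saturated subsheaf of a hermitian holomorphic bundle on $X$ with curvature $R$. The orthogonal projection $\Pi$ onto $A$, defined outside an analytic set of codimension at least two, is of class $L^2_1$ on $X$, and
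$$
\deg A=\int_X\tr(\Pi\,\ii\Lambda R)\,dV-\|\db\Pi\|^2 .
$$
\end{theorem*}

In the next statement ``parallel'' refers to the undeformed connections $d_0$.

\begin{proposition}\label{pr:par}
Let $E,E'$ be polystable of slope $\mu$, and let $\db_0+a$ and $\db_0+a'$ be integrable.
\begin{itemize}
\item[(i)] If \eqref{eq:small} holds, then every holomorphic homomorphism $f:E_a\to E'_{a'}$ is parallel and satisfies $a'f=fa$.
\item[(ii)] Suppose $\db_0^*a=0$ and $\sup|a|<\varepsilon(E,E)$. Let $A\subset E_a$ be a nonzero saturated subsheaf with $\mu(A)\ge\mu$. Then $A$ is a subbundle of slope $\mu$, the orthogonal projection $\Pi$ onto $A$ is parallel, and $(1-\Pi)a\Pi=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $\db_0f=-(a'f-fa)$, so \eqref{eq:key} gives $\|\db_0f\|^2\le\frac14\|\db_0f\|^2$. Hence both sides of the equation vanish, and $f$ is parallel.

(ii) The Chern connection of $E_a$ is $d_0+a-a^*$. Since $\Lambda\partial_0a=\ii\,\db_0^*a=0$, the terms linear in $a$ do not contribute to the contraction of its curvature $R_a$. Locally write $\omega=\ii\sum\theta_j\wedge\ol\theta_j$ and $a=\sum b_j\ol\theta_j$. Then
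$$
\ii\Lambda R_a=\mu\,\mathrm{id}+\sum_j(b_jb_j^*-b_j^*b_j).
$$
Put $\Pi^\perp=1-\Pi$. The commutator $[a,\Pi]=\Pi^\perp a\Pi-\Pi a\Pi^\perp$ is a difference of two pointwise orthogonal terms. Therefore
\begin{align*}
\tr(\Pi\,\ii\Lambda R_a)-\mu\rk A&=|\Pi a\Pi^\perp|^2-|\Pi^\perp a\Pi|^2\\
&=|[a,\Pi]|^2-2|\Pi^\perp a\Pi|^2 .
\end{align*}
The Chern-Weil formula for $E_a$, followed by \eqref{eq:key} with $f=\Pi$ and $a'=a$, yields
\begin{align*}
\deg A-\mu\rk A&=\|[a,\Pi]\|^2-2\|\Pi^\perp a\Pi\|^2-\|\db_0\Pi+[a,\Pi]\|^2\\
&=-\|\db_0\Pi\|^2-2\,\mathrm{Re}\,\langle\db_0\Pi,[a,\Pi]\rangle-2\|\Pi^\perp a\Pi\|^2\\
&\le-\tfrac12\|\db_0\Pi\|^2-2\|\Pi^\perp a\Pi\|^2 .
\end{align*}
The left-hand side is nonnegative by assumption. Hence $\mu(A)=\mu$, $\db_0\Pi=0$ and $\Pi^\perp a\Pi=0$. So $\Pi$ is a holomorphic endomorphism of $E$ on all of $X$, and is thus parallel. Its image is preserved by $\db_0+a$, so it is a holomorphic subbundle of $E_a$. This subbundle agrees with $A$ outside a proper analytic subset. As both are saturated, they are equal.
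\end{proof}

\subsection{Closed orbits and polystable fibers}
A \emph{local model} consists of a polystable bundle $E$ with a Hermite-Einstein metric and its Kuranishi family $\cE$ over $S\subset U$, where the ball $U$ is so small that $\sup|a(v)|<\varepsilon(E,E)$ for $v\in U$. By \eqref{eq:gauge}, Proposition~\ref{pr:par} applies to all fibers. By Lemma~\ref{le:equi} and Proposition~\ref{pr:quot}, the quotient $Q=p(S)=\wt S\gitan G$ exists.

By a \emph{Seshadri filtration} of a bundle $F$ we mean a chain of holomorphic \emph{subbundles} $0=F_0\subset\dots\subset F_l=F$ whose successive quotients are stable of slope $\mu(F)$. Its \emph{graded bundle} $\bigoplus F_i/F_{i-1}$ is polystable.

\begin{theorem}\label{th:dict}
Let a local model be given, and let $s,t\in S$.
\begin{itemize}
\item[(i)] The isomorphisms $\cE_s\to\cE_t$ are exactly the elements $g\in G$ with $g\cdot s=t$.
\item[(ii)] The bundle $\cE_s$ has a Seshadri filtration. The graded bundle of any such filtration is isomorphic to $\cE_{s_0}$, where $s_0\in S$ lies on the closed orbit in $\ol{G\cdot s}$.
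\item[(iii)] The bundle $\cE_s$ is polystable if and only if $G\cdot s$ is closed.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{pr:par}(i), an isomorphism $g$ lies in $G$ and satisfies $g\cdot a(s)=a(t)$. Applying $H$ gives $g\cdot s=t$. The converse is Lemma~\ref{le:equi}.

(ii) and (iii). Let $\mu=\mu(E)$, and choose a maximal chain of subbundles $F_i\subset\cE_s$ of slope $\mu$. Suppose some $F_i/F_{i-1}$ is not stable. Then it has a saturated subsheaf of intermediate rank and slope at least $\mu$. Its preimage is saturated in $\cE_s$ and has slope at least $\mu$. By Proposition~\ref{pr:par}(ii) the preimage is a subbundle of slope $\mu$, contrary to maximality. So the chain is a Seshadri filtration.

Now take any Seshadri filtration, and let $P_i$ be the orthogonal projection onto $F_i\cap F_{i-1}^\perp$. By Proposition~\ref{pr:par}(ii) the $P_i$ are parallel, and $P_i\,a(s)P_j=0$ for $i>j$. Applying $H$ gives $P_isP_j=0$ for $i>j$. For $0<\tau\le1$ put $g_\tau=\sum\tau^{-i}P_i\in G$. Then
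$$
g_\tau\cdot s=\sum_{i\le j}\tau^{j-i}P_isP_j .
$$
The summands are mutually orthogonal, so $\|g_\tau\cdot s\|\le\|s\|$. Hence $g_\tau\cdot s$ lies in $S$, and so does its limit $s_0=\sum P_isP_i$ as $\tau\to0$. By Lemma~\ref{le:equi},
$$
a(s_0)=\lim_{\tau\to0}g_\tau\cdot a(s)=\sum_iP_i\,a(s)P_i .
$$
Thus $\cE_{s_0}$ is isomorphic to the graded bundle, and $s_0\in\ol{G\cdot s}$. If $G\cdot s$ is closed, it follows that $\cE_s\simeq\cE_{s_0}$ is polystable.

Next we show that $G\cdot s_0$ is always closed. By Proposition~\ref{pr:quot}(i) there is a point $s_1\in S$ on the closed orbit in $\ol{G\cdot s_0}$, and $\cE_{s_1}$ is polystable by the last paragraph. Since $s_1$ is a limit of points of $S$ with fiber $\cE_{s_0}$, semicontinuity gives
$$
h^0(X,\Hom(B,\cE_{s_1}))\ge h^0(X,\Hom(B,\cE_{s_0}))
$$
for every stable bundle $B$ of slope $\mu$. These numbers are the multiplicities of $B$ in two polystable bundles of the same rank. So they are equal for all $B$, and $\cE_{s_1}\simeq\cE_{s_0}$. By (i) we get $s_0\in G\cdot s_1$, which proves (ii).

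Finally, if $\cE_s$ is polystable, it is the graded bundle of one of its Seshadri filtrations. Then $s\in G\cdot s_0$ by (i), so $G\cdot s$ is closed.
\end{proof}

\section{Application to moduli of polystable vector bundles}

\subsection{Local models and families}
\begin{lemma}\label{le:degen}
Let $F$ have a Seshadri filtration whose graded bundle is isomorphic to a fiber of a given local model. Then $F$ itself is isomorphic to a fiber of this model.
\end{lemma}

\begin{proof}
Split the filtration smoothly, with projections $P_i$, and put $g_\tau=\sum\tau^{-i}P_i$ for $\tau\in\C^*$. The integrable operators
$$
g_\tau\,\db_F\,g_\tau^{-1}=\sum_{i\le j}\tau^{j-i}P_i\,\db_FP_j
$$
are polynomial in $\tau$. They define a family over $\C$ whose fiber is $F$ for $\tau\ne0$ and is the graded bundle for $\tau=0$. Apply completeness at $\tau=0$.
\end{proof}

In particular, a bundle $F$ with a Seshadri filtration is a fiber of any local model centered at the graded bundle. By Theorem~\ref{th:dict}, the isomorphism class of the graded bundle is therefore independent of the filtration. We denote this class by $\gr F$.

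Let $\cM_{GIT}$ be the set of isomorphism classes of polystable bundles on $X$. By Theorem~\ref{th:dict} we have $p(s)=p(t)$ if and only if $\gr\cE_s=\gr\cE_t$. So every local model defines an injection
$$
\iota:Q\longrightarrow\cM_{GIT},\qquad \iota(p(s))=\gr\cE_s .
$$
Its image consists of the classes of the polystable fibers, and $\iota(p(0))=[E]$.

\begin{proposition}\label{pr:fam}
Let a local model and a family $\cF$ over $Z$ be given. Let $Z_Q$ be the set of all $z\in Z$ such that $\cF_z$ has a Seshadri filtration and $\gr\cF_z\in\iota(Q)$. Then $Z_Q$ is open, and $z\mapsto\iota^{-1}(\gr\cF_z)$ is a holomorphic map $Z_Q\to Q$.
\end{proposition}

\begin{proof}
Let $z_0\in Z_Q$. By Lemma~\ref{le:degen}, $\cF_{z_0}\simeq\cE_s$ for some $s\in S$. By completeness at $s$, we have $\cF\simeq\psi^*\cE$ on a neighborhood of $z_0$. This neighborhood lies in $Z_Q$, and the map in question equals $p\circ\psi$ there.
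\end{proof}

\subsection{The complex space}
\begin{theorem}\label{th:main}
Let $X$ be a compact K\"ahler manifold. The set $\cM_{GIT}$ has a unique structure of a reduced complex space for which all maps $\iota:\wt S\gitan G\to\cM_{GIT}$ given by local models are open embeddings. This space is Hausdorff.

The classes of polystable, non-stable bundles form a closed analytic subset. Its complement $\cM$ is the coarse moduli space of stable bundles.
\end{theorem}

\begin{proof}
\emph{Gluing.} The sets $\iota(Q)$ cover $\cM_{GIT}$. Take a second local model, whose data are marked by primes, and apply Proposition~\ref{pr:fam} to the family $\cE'$ over $S'$. The set $S'_Q$ is the preimage in $S'$ of $\iota'^{-1}(\iota(Q))$. It is open, and $\iota^{-1}\circ\iota'\circ p'$ is holomorphic on it. By Proposition~\ref{pr:quot}(iii), the set $\iota'^{-1}(\iota(Q))$ is open in $Q'$ and $\iota^{-1}\circ\iota'$ is holomorphic on it. By symmetry this map is a biholomorphism between open sets. So the local models form an atlas.

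\emph{Hausdorff property.} Let $E$ and $E'$ be non-isomorphic polystable bundles. If their slopes differ, local models centered at them have disjoint images. Otherwise choose the two balls so small that $\sup|a(v)|$ and $\sup|a'(v')|$ stay below $\varepsilon(E,E')$. A common point of $\iota(Q)$ and $\iota'(Q')$ would give an isomorphism $\cE_s\to\cE'_{s'}$. By Proposition~\ref{pr:par}(i) it would be parallel, hence an isomorphism $E\to E'$. So the two neighborhoods are disjoint.

\emph{The non-stable locus.} A polystable bundle is stable if and only if its automorphism group has dimension one. In a local model, Theorem~\ref{th:dict}(i) shows that $\Aut(\cE_s)$ is the group of units of the algebra
$$
\{f\in H^0(X,\End E):fs=sf\}.
$$
Let $T\subset S$ be the set where this algebra has dimension at least two. It is defined by determinants, so it is closed and analytic, and it carries a restricted action. By Proposition~\ref{pr:quot} applied to $T$, the set $p(T)$ is closed and analytic in $Q$, and it consists of the points whose closed orbit meets $T$. These are exactly the points that represent non-stable bundles.

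\emph{The stable locus.} By Proposition~\ref{pr:fam}, every family of stable bundles over a space $Z$ induces a holomorphic map $Z\to\cM$. Let $\chi$ be a map from $\cM$ to a complex space whose composition with each of these maps is holomorphic. We have to show that $\chi$ is holomorphic. If $E$ is stable, then $G=\C^*$ acts trivially on $V$, so $Q=S$ and $T$ is empty. Thus $\cE$ is a family of stable bundles, and the map it induces is the chart $\iota$. Hence $\chi$ is holomorphic on every such chart.
\end{proof}

\subsection{The classifying property}
\begin{definition}\label{de:class}
Let $\chi$ be a map from the set of isomorphism classes of polystable bundles to a complex space $\cN$. A \emph{system of classifying maps} for $\chi$ assigns a holomorphic germ $\varphi_\cF:(Z,z_0)\to\cN$ to each family $\cF$ over a germ $(Z,z_0)$ with $\cF_{z_0}$ polystable, in such a way that
\begin{itemize}
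\item[(a)] $\varphi_\cF(z)=\chi([\cF_z])$ for all $z$ near $z_0$ with $\cF_z$ polystable;
\item[(b)] $\varphi_{\cF'}=\varphi_\cF\circ\beta$ whenever $\cF'\simeq\beta^*\cF$ for a holomorphic map $\beta$ of germs.
\end{itemize}
\end{definition}

\begin{remark}
In \cite[Definition~4]{bs1} the maps $\varphi_\cF$ are required to satisfy {\rm(a)} and to be unique. Uniqueness for each single family would imply {\rm(b)}, but it does not hold in general. For example, on an elliptic curve let $\cF_z$ be the extension of $\cO$ by $\cO$ with class $ze$, where $e\neq0$ and $z\in\C$. Only $\cF_0$ is polystable, so every holomorphic germ with value $[\cO\oplus\cO]$ at $0$ satisfies {\rm(a)}. We therefore understand uniqueness among maps compatible with base change. This is in keeping with the proof in \cite{bs1}, where the maps are obtained by base change from the semi-universal family.
\end{remark}

\begin{theorem}\label{th:class}
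The space $\cM_{GIT}$ is a classifying space for polystable bundles, in the following sense.
\begin{itemize}
\item[(i)] Its points are the isomorphism classes of polystable bundles.
\item[(ii)] The maps $\varphi_\cF(z)=\gr\cF_z$ form a system of classifying maps for the identity of $\cM_{GIT}$, and there is no other such system.
\item[(iii)] Let $\chi:\cM_{GIT}\to\cN$ be any map of sets into a complex space that admits a system of classifying maps $\wt\varphi_\cF$. Then $\chi$ is holomorphic, and it is the unique map with $\wt\varphi_\cF=\chi\circ\varphi_\cF$ for all $\cF$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) holds by definition. The existence statement in (ii) is Proposition~\ref{pr:fam}, and the uniqueness statement is the case $\chi=\mathrm{id}$ of (iii).

For (iii), take a local model centered at any polystable bundle $E$. Shrink $U$ so that $\wt\varphi=\wt\varphi_\cE$ is defined and satisfies (a) on $S$, and has values in an open subset of $\cN$ embedded in some $\C^N$. Extend $\wt\varphi$ to $U$ by Theorem~B and average over $K$. This gives a holomorphic map $f:U\to\C^N$. The homogeneous terms of $f$ are $K$-invariant polynomials, hence $G$-invariant. So $f$ is constant on the fibers of $p|U$.

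If $\cE_s$ is polystable, then $\wt\varphi(k\cdot s)=\chi([\cE_s])$ for all $k\in K$, and hence $f(s)=\chi([\cE_s])$. Every fiber of $p|S$ contains such a point. Therefore $f|S=\chi\circ\iota\circ p$, and $\chi$ is holomorphic on $\iota(Q)$ by Proposition~\ref{pr:quot}(iii).

For $k\in K$ we have $k^*\cE\simeq\cE$ by Lemma~\ref{le:equi}, so $\wt\varphi\circ k=\wt\varphi$ near $0$ by (b). By the identity theorem this equation holds on the union of the irreducible components of $S$ through $0$, which is a neighborhood of $0$ independent of $k$. On this neighborhood $\wt\varphi_\cE=f=\chi\circ\varphi_\cE$. Every family with central fiber $E$ is locally a pull-back of $\cE$, so (b) gives $\wt\varphi_\cF=\chi\circ\varphi_\cF$ in general. Families over a point show that this equation determines $\chi$.
\end{proof}

\end{document}
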